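# The Bökstedt–Madsen theorem for topological manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bökstedt and Madsen computed the classifying space of the $k$-tuple category of smooth embedded cobordisms. We extend their theorem to locally flat topological cobordisms, for every $k\ge1$, every dimension and codimension, every ambient topological manifold and every tangential structure. The globular version is included. In codimension one, the looped classifying spaces approximate Waldhausen's $A(*)$.

## 1. Introduction

### Previous results

Let $\mathcal C^k_{d,n}$ be the $k$-tuple category whose morphisms are compact smooth $d$-manifolds with corners, embedded in the product of a $k$-dimensional box and $(-1,1)^{d+n-k}$. Bökstedt and Madsen [BM] proved
$$B\mathcal C^k_{d,n}\simeq\Omega^{d+n-k}\,\mathrm{Th}(U^\perp_{d,n}).\tag{1}$$
The case $k=1$, $n=\infty$ is due to Galatius, Madsen, Tillmann and Weiss [GMTW]. The strongest related results I know are the following.

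* **Smooth manifolds.** Randal-Williams [RW] allowed other ambient manifolds when $k=1$. Schommer-Pries [SP] treated all $k$ for the globular, or $(\infty,k)$-categorical, version. He allowed tangential structures and tame smooth ambient manifolds, and identified the iterated loop structures.
* **Topological manifolds.** Gomez Lopez and Kupers [GK] proved the analogue of (1) for $k=1$, $n=\infty$ and $d\ne4$, with tangential structures. Gomez Lopez [GL] proved the PL analogue for $k=1$, $n=\infty$. He also explained how his argument covers topological manifolds of all dimensions, including $4$ [GL, II, §4.6].

These topological results concern one direction of composition. In [GK, §2.3] the authors state their belief that the results of [BM] can be adapted to PL and topological manifolds. We prove the topological statement, in a form that also holds unstably.

### Statement of results

Let CAT be Diff or Top. Topological submanifolds are always locally flat. Put $N=d+n$. Let $\mathrm{CAT}(N)$ be the simplicial group of germs of automorphisms of $(\mathbb R^N,0)$, and let $\mathrm{CAT}(N,d)$ be the subgroup preserving $\mathbb R^d$. The Grassmannian
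$$\mathrm{Gr}_{d,n}=\mathrm{CAT}(N)/\mathrm{CAT}(N,d)$$
carries a spherical fibration $\nu$ with fibre $\mathbb R^N\setminus\mathbb R^d\simeq S^{n-1}$.

Let $\xi$ be a bundle over a CW complex $B$. In Diff it is a rank $d$ vector bundle, and in Top an $\mathbb R^d$-bundle with zero section. Let $\mathrm{Th}_{d,n}(\xi)$ be the Thom space of $\nu$ over
$$\mathrm{Gr}_{d,n}(\xi)=\mathrm{Gr}_{d,n}\times^h_{B\mathrm{CAT}(d)}B.$$
We also allow manifolds with no structure, in which case $B$ means $B\mathrm{CAT}(d)$.

Section 2 defines the $k$-tuple category $\mathcal C^k_d(M;\xi)$ of compact $\xi$-cobordisms in $\mathbb R^k\times M$. It has a *cubical* version, as in [BM], and a *globular* version, as in [SP]. For $M=(-1,1)^{d+n-k}$ we write $\mathcal C^k_{d,n}(\xi)$. All three theorems hold for both versions.

**Theorem 1.** *Let $k\ge1$ and $d,n\ge0$. Let $M$ be any CAT manifold without boundary of dimension $d+n-k$. Then*
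$$B\mathcal C^k_d(M;\xi)\simeq\Gamma_c\big(M;\mathrm{Th}_{d,n}(\xi)\big).$$
*The right side is the space of compactly supported sections of the fibration with fibre $\mathrm{Th}_{d,n}(\xi)$ associated to $\epsilon^k\oplus\tau M$. In particular,*
$$B\mathcal C^k_{d,n}(\xi)\simeq\Omega^{d+n-k}\,\mathrm{Th}_{d,n}(\xi).$$

In Diff this contains (1). In Top, $M$ need not be smoothable or have a handle decomposition, the cobordisms need not have normal bundles, and no dimension is excluded.

**Theorem 2.** *For all $d\geq 0$ and $k\ge1$ there is an equivalence of infinite loop spaces*
$$B\mathcal C^k_{d,\infty}(\xi)\simeq\Omega^{\infty-k}MT\xi,$$
*where $MT\xi$ is the Thom spectrum of $-\xi$.*

For example, the fully extended category of framed topological $d$-manifolds has classifying space $QS^0$, also for $d=4$.

**Theorem 3.** *In Top, for $d\ge1$ and $1\le k\le d+1$,*
$$\Omega^kB\mathcal C^k_{d,1}\simeq\Omega^{d+1}\Sigma\big(\mathrm{Top}(d+1)/\mathrm{Top}(d)\big).$$
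*Hence there are maps $\Omega^kB\mathcal C^k_{d,1}\to A(*)$ whose connectivity tends to infinity with $d$.*

Thus $\pi_{k+i}B\mathcal C^k_{d,1}\otimes\mathbb Q\cong K_i(\mathbb Z)\otimes\mathbb Q$ for $d\gg i$. For smooth hypersurfaces, (1) gives $\Omega^{d+1}S^{d+1}$ instead, which approximates $QS^0$.

**What is new.** To my knowledge, the topological cases of Theorems 1 and 2 are new for every $k\ge2$. So are Theorem 1 for general topological $M$, and Theorem 3. I claim no novelty for the smooth case. For $k=1$ and Euclidean $M$, Theorems 1 and 2 overlap with [GK, GL]. PL manifolds are not treated.

**Method and credit.** The proof in [BM] uses Sard's theorem and openness of transversality. Both fail in Top. In §3 we replace a regular value by a wall together with a deformation, supported near it, that makes the manifold cylindrical there. A stalkwise argument then requires transversality for only one manifold at a time.

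The formalism of families comes from [MW], and resolution by cuts from [GMTW, BM]. The stretching used for globularity follows [SP]. Isotopy extension for pairs was applied to cobordism categories in [GK]. The shearing in §4 is Gromov's device [Gr, §2.2]. The resolution by charts in §5 is in the spirit of [AF].

## 2. Definitions and tools

Manifolds are Hausdorff and second countable. Equivalences are weak homotopy equivalences. Put $I=[-1,1]$. A *box* is a product of compact intervals, some of which may be points.

### 2.1 Presheaves

A presheaf $F$ on smooth manifolds has a *shape* $|F|$. This is the realization of $q\mapsto F(\mathbb A^q)$, where $\mathbb A^q=\{t\in\mathbb R^{q+1}:\sum t_i=1\}$. For simplicial or semisimplicial presheaves we also realize the other directions, writing $\|\cdot\|$ in the semisimplicial case. A map of presheaves is an *equivalence* if it is one on shapes.

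Shape preserves finite products and colimits, and sends injections to cofibrations. The presheaf of continuous maps to a space, or of smooth maps to a manifold, has the weak homotopy type of its target. A natural map $F(T)\to F'(T\times\mathbb R)$ gives a homotopy. Deformations over $[0,1]$ are tacitly made stationary near the ends and extended to $\mathbb R$.

The *stalks* of $F$ are $\operatorname{colim}_{0\in T\subset\mathbb R^q}F(T)$, for $q\ge0$. We use the following standard fact.

**(S)** *A map of simplicial presheaves that is a weak equivalence on all stalks is an equivalence.*

Indeed, shape inverts Čech-local equivalences [Pa, §4], and on manifolds these are detected on stalks [ADH, Appendix A]. Freely adding degeneracies gives the semisimplicial version.

For a map $E\to F$ and $b\in F(T)$, write $E_b=E\times_FT$. Call $b$ *good* if, for every smooth $u:\mathbb R^q\to T$ and every $z\in\mathbb R^q$, the inclusion $E_{b(u(z))}\to E_{u^*b}$ is an equivalence.

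**Lemma 2.1.** *If every $b$ is locally good, then for each $b\in F(\mathrm{pt})$ the space $|E_b|$ is the homotopy fibre of $|E|\to|F|$ at $b$.*

*Proof.* The good elements form a subpresheaf with the same stalks as $F$. By (S) we may assume that all elements are good. On Euclidean spaces, $F$ is objectwise the homotopy colimit of the representables $b:\mathbb R^q\to F$, and $E$ is the homotopy colimit of the $E_b$. Thus $|E|\to|F|$ is equivalent to $\operatorname{hocolim}_b|E_b|\to\operatorname{hocolim}_b*$. Every map in the diagram $b\mapsto|E_b|$ is an equivalence. The lemma used to prove Theorem B in [Ql, §1] gives the claim. ∎

### 2.2 Families

Let $X$ be a CAT $N$-manifold. A *fibrewise embedding* is an open CAT embedding commuting with projection to the parameter manifold $T$.

A *family* in an open set $O\subset T\times X$ is a closed subset $W$ which, near each of its points, equals $\phi^{-1}(T\times\mathbb R^d)$ for a fibrewise embedding $\phi$ into $T\times\mathbb R^N$.

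A *structure* on $W$ is a continuous bundle map from its vertical tangent bundle to $\xi$. In Top this means a microbundle map. Explicitly, it is a germ along the diagonal of a map $\ell:W\times_TW\to\xi$, such that $\ell(w,-)$ embeds a neighbourhood of $w$ into one fibre and sends $w$ to zero.

Let $\Psi(X)$ be the presheaf of structured families in $X$. For closed $Z\subset X$, let $\Psi[Z](T)$ be the set of germs of structured families along $T\times Z$. Germs along two closed sets glue if they agree as germs along the intersection. If $Z$ is compact, a stalk of $\Psi[Z]$ consists of germs along $\{0\}\times Z\subset\mathbb R^q\times X$.

From now on $X=\mathbb R^k\times M$, with coordinates $(x,y)$. For compact sets $C\subset K\subset M$ put
$$F[K]=\Psi[\{0\}\times K].$$
Let $F[K,C]$ consist of the germs that are empty along $C$. Write $\partial K=K\setminus\operatorname{int}K$.

### 2.3 The cobordism categories

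A *grid* of size $\mathbf p=(p_1,\dots,p_k)$ consists of smooth functions $a^i_0<\dots<a^i_{p_i}$ on $T$, for $1\le i\le k$. These are its *cuts*. Its *walls in direction $i$* are the sets $x_i=a^i_r(t)$.

For $z\in T\times X$, let $S(z)$ be the set of directions of the walls through $z$. Put
$$\Sigma(z)=S(z)\quad\text{(cubical version)},\qquad \Sigma(z)=\{\min S(z),\dots,k\}\quad\text{(globular version)}.$$
In both versions $\Sigma(z)=\emptyset$ off the walls.

A family is *$S$-cylindrical* at $z$ if near $z$ it equals $\mathbb R^S\times V$, where $V$ is a family of $(d-|S|)$-manifolds in the remaining coordinates. Manifolds of negative dimension are empty. A structured family is *adapted* at $z$ if:

* **(A1)** it is $\Sigma(z)$-cylindrical at $z$;
* **(A2)** near $z$, its structure is invariant under small translations in $\mathbb R^{S(z)}$.

Both conditions are open in $z$.

An element of $\mathcal N^K_{\mathbf p}(T)$ is a grid together with an adapted germ along $\prod_i[a^i_0,a^i_{p_i}]\times K$ that is empty where $y\in\partial K$. Omitting cuts and restricting makes $\mathcal N^K_\bullet$ a $k$-fold semisimplicial presheaf. Extension by the empty family lets us enlarge $K$. Define
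$$B\mathcal C^k_d(M;\xi)=\operatorname{colim}_K\|\mathcal N^K_\bullet\|.$$

An adapted germ is the same thing as a family of compact manifolds with corners, with product collars at the walls. Such germs glue along walls, so $\mathcal N^K_\bullet$ is the nerve of a strict non-unital $k$-tuple category. In the smooth cubical case it is the category of [BM], described by families as in [GMTW], with the formal identities omitted. The globular version requires in addition that faces in direction $i$ be cylinders in all later directions.

The stabilization defining $\mathcal C^k_{d,\infty}$ is $W\mapsto W\times\{0\}$.

**Lemma 2.2 (shrinking).** *Let $R\subset\mathbb R^l$ be a box. Restriction from $\mathbb R^l$ to germs along $R$ is an equivalence for each of the following presheaves:*

1. *structured families in $\mathbb R^l$;*
2. *for $l=k$, germs along $\mathbb R^k\times K$ that are empty over $\partial K$ and adapted to a fixed grid with cuts in the factors of $R$;*
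3. *for $l=N$ and $R=\{0\}$, origin-preserving fibrewise embeddings $g$ into $\mathbb R^N$, with or without the condition $g^{-1}(\mathbb R^d)=\mathbb R^d$.*

*Hence restriction from one such box to a smaller one is also an equivalence.*

*Proof.* Let $R_\varepsilon$ be the open box obtained by enlarging each factor by $\varepsilon$. Choose an isotopy of embeddings $h_s:\mathbb R^l\to\mathbb R^l$, acting on each coordinate separately, such that $h_s$ is the identity near $R$ and
$$h_0=\mathrm{id},\qquad h_s(R_\varepsilon)\subset R_\varepsilon,\qquad h_1(\mathbb R^l)\subset R_\varepsilon.$$
Pullback by $h_s$ preserves all the stated conditions. So $h_1^*$ is a homotopy inverse to restriction to $R_\varepsilon$. The colimit as $\varepsilon\to0$ has the same stalks as the presheaf of germs along $R$. Apply (S). ∎

### 2.4 The two geometric inputs

Both of the following statements are standard in Diff.

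**(E) Local isotopy extension for pairs.** *Let $V$ be a submanifold of $O$, closed as a subset, and let $Z\subset O$ be compact. Let $g$ be a germ along $\{0\}\times Z$ of a fibrewise embedding into $\mathbb R^q\times O$. Suppose that $g_0=\mathrm{id}$ and $g^{-1}(\mathbb R^q\times V)=\mathbb R^q\times V$. Then $g$ is represented, for $t$ near $0$, by a family of automorphisms $H_t$ of $(O,V)$ with $H_0=\mathrm{id}$.*

In Top this follows from the deformation theorem for locally flat pairs ([EK, §7]; see also [Si]). That theorem gives embeddings of pairs $g'_t$, with $g'_0=\mathrm{id}$, equal to the identity near $Z$ and to $g_t$ outside a compact set. Take $H_t=g_t(g'_t)^{-1}$, extended by the identity.

**(T) Transversality.** *Let $O\subset\mathbb R^r\times X'$ be open, where $X'$ is a manifold. Let $V\subset O$ be a submanifold, closed as a subset. Let $Z\subset O\cap(\{0\}\times X')$ be compact, and let $U\subset O$ be open. Suppose that $V$ is cylindrical in the $\mathbb R^r$ directions at all points of $Z\setminus U$. Then an ambient isotopy with compact support in $U$ makes it cylindrical at all points of $Z$.*

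In Top this is the relative transversality theorem for locally flat submanifolds, applied to the product normal bundle of $\{0\}\times X'$. It holds in all dimensions ([Qn], [FQ, §9.5], building on [KS]). In the notation of [Qn], take $C$ to be a small compact neighbourhood of $Z\setminus U$, and take $D=C\cup Z$.

Let $W$ be a family given near $\{0\}\times Z$, with $Z$ compact. A *trivialization along $Z$* is a germ $g$ along $\{0\}\times Z$ of a fibrewise embedding with
$$g_0=\mathrm{id},\qquad g^{-1}(W)=\mathbb R^q\times W_0.$$
No condition is imposed on structures.

**Lemma 2.3.** *Every trivialization along a compact subset of $Z$ extends to a trivialization along $Z$.*

*Proof.* Trivializations exist locally: use $\phi_t^{-1}\phi_0$ for a chart $\phi$, and the identity away from $W$. Suppose that $g$ and $g'$ are trivializations along compact sets $Z'$ and $Z''$. By (E), the germ $(g')^{-1}g$ along $Z'\cap Z''$ extends to automorphisms $H_t$ preserving $W_0$. Then $g$ and $g'H$ glue to an extension of $g$ along $Z'\cup Z''$. Induct over a finite cover of $Z$ by small compact sets. ∎

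Applied to the empty family, this lemma extends arbitrary germs $g$ with $g_0=\mathrm{id}$.

## 3. Cutting

Put $Q=I^k\times K$. For $0\le j\le k$, let $\mathcal X_{p_1,\dots,p_j}$ be the presheaf of the following data:

* a grid in the directions $1,\dots,j$, with cuts in $(-1,1)$;
* an adapted germ along $Q$ that is empty over $\partial K$.

For $j=0$ write $\mathcal X$. A superscript $\mathbf a$ will mean that the grid is a fixed constant grid $\mathbf a$.

**Proposition 3.1.** *Restricting and forgetting cuts give equivalences*
$$\|\mathcal N^K_\bullet\|\longleftarrow\|\mathcal X_{\bullet,\dots,\bullet}\|\longrightarrow|\mathcal X|\longrightarrow|F[K,\partial K]|.\tag{2}$$

For the next two lemmas, fix a constant grid $\mathbf a$ in the directions less than $j$. Fix numbers $-1<u<a<v<1$. Let $\mathbf a^+$ be the grid obtained by adding the wall $x_j=a$.

Call a germ $g$ with $g_0=\mathrm{id}$ *adapted* if, near each point $z$, it is the product of the identity of $\mathbb R^{\Sigma(z)}$ and a fibrewise embedding in the other coordinates. Such germs preserve (A1) and (A2).

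We list the *faces* $Q_1,\dots,Q_r$ of a constant grid, together with sets of directions $\Sigma_l$.

* In the cubical version, list the nonempty intersections of walls with $Q$, in order of decreasing codimension. Let $\Sigma_l$ be the set of normal directions.
* In the globular version, list the walls in $Q$ in order of increasing direction. For a wall in direction $i$, let $\Sigma_l=\{i,\dots,k\}$.

In both versions the list ends with $Q_r=Q$ and $\Sigma_r=\emptyset$.

Each face is a product $Q_l=R_l\times Z_l$, where $R_l\subset\mathbb R^{\Sigma_l}$ is a box. In the cubical version $R_l$ is a point. The earlier faces meet $Q_l$ in a set $R_l\times Z'_l$, with $Z'_l$ compact. On $Q_l$ we have $\Sigma(z)\supset\Sigma_l$, with equality off the earlier faces. Since $R_l$ is connected, an adapted family equals $\mathbb R^{\Sigma_l}\times V_l$ near $Q_l$, for a single family $V_l$.

**Lemma 3.2.** *Let $W$ belong to a stalk of $\mathcal X^{\mathbf a}$.*

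1. *It has a trivialization $g$ along $Q$ that is adapted to $\mathbf a$.*
2. *There is a germ $G$ along $Q$, with $G_0=\mathrm{id}$, that is adapted to $\mathbf a^+$ and equals $g$ along $Q'=Q\cap\{x_j\notin(u,v)\}$.*

*Proof.* (1) Induct over the faces. Along $R_l\times Z'_l$, the trivialization already constructed has the form $\mathrm{id}\times\bar g$, where $\bar g$ trivializes $V_l$ along $Z'_l$. Extend $\bar g$ over $Z_l$ by Lemma 2.3, take its product with the identity, and glue.

(2) Run the same induction for the empty family and the grid $\mathbf a^+$, prescribing $G=g$ along $Q'$. In the cubical version this only enlarges the sets $Z'_l$, because each $R_l$ is a point.

In the globular version, also put $G=g$ along the old walls. There $g$ is already adapted to $\mathbf a^+$. Only two steps of the induction remain: the new wall, which misses $Q'$, and $Q$ itself. ∎

**Lemma 3.3.** *Every $W$ in a stalk of $\mathcal X^{\mathbf a}$ can be deformed within $\mathcal X^{\mathbf a}$ to a family adapted to $\mathbf a^+$. The deformation can be chosen stationary along $x_j\notin(u,v)$.*

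*Proof.* Choose a representative that is adapted to $\mathbf a$ on a neighbourhood of $\{0\}\times Q$. We shrink the parameter neighbourhood whenever necessary. Compactness of $Q$ and of the deformation interval makes this possible uniformly.

*Step 1: arrange (A1) for the single manifold $W_0$.* Each deformation in this step is applied to the whole family.

In the cubical version, induct over the faces of $\mathbf a$. Suppose that $W_0$ satisfies (A1) for $\mathbf a^+$ along the faces before $Q_l$. Apply (T), with $r=1$, to $(V_l)_0$ along $Z_l\cap\{x_j=a\}$. For $U$, take a small neighbourhood of $Z_l$, intersect it with $\{u<x_j<v,\ y\in\operatorname{int}K\}$, and remove the old walls that do not contain $Q_l$. The hypothesis of (T) holds by induction and by emptiness over $\partial K$.

Extend the resulting isotopy $h_s$ by
$$(x_{\Sigma_l},w)\longmapsto\big(x_{\Sigma_l},\,h_{s\beta(x_{\Sigma_l})}(w)\big),\qquad \beta=\prod_{i\in\Sigma_l}\beta_i(x_i).$$
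Here $\beta_i$ is a bump function of small support, equal to $1$ near the $i$th coordinate of $R_l$.

This isotopy is supported away from the walls not containing $Q_l$, and hence away from the earlier faces. Along the remaining walls it is a product with the identity in the normal directions. So it preserves adaptedness to $\mathbf a$. It also achieves (A1) for $W_0$ and $\mathbf a^+$ along $Q_l$.

In the globular version, $W_0$ is already $\{j,\dots,k\}$-cylindrical along the old walls. Use (T) to make it so along
$$Q\cap\{x_j=a,\ x_{j+1}=\dots=x_k=0\}.$$
Take the support inside $\{u<x_j<v,\ y\in\operatorname{int}K\}$ and away from the old walls. Then pull back by
$$(x,y)\longmapsto\big(x_1,\dots,x_j,\ \mu_s(x_j)x_{j+1},\dots,\mu_s(x_j)x_k,\ y\big).$$
Here $0<\mu_s\le1$, $\mu_0=1$, $\mu_s=1$ outside a compact subset of $(u,v)$, and $\mu_1$ is a small constant near $a$. This preserves adaptedness to $\mathbf a$. At its end, $W_0$ is $\{j,\dots,k\}$-cylindrical along the whole new wall.

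*Step 2: arrange (A1) for the family.* Apply Lemma 3.2 to the family obtained in Step 1, and put $\kappa=Gg^{-1}$. This germ is adapted to $\mathbf a$, is the identity along $Q'$, and has $\kappa_0=\mathrm{id}$. Therefore
$$(s,t)\longmapsto(\kappa_{st})_*W_t,\qquad 0\le s\le1,$$
is an allowed deformation. Its final underlying family is $G_t(W_0)$. This satisfies (A1) for $\mathbf a^+$, because $W_0$ does and $G$ is adapted to $\mathbf a^+$.

*Step 3: arrange (A2).* For small $\delta$, the underlying family is now $(a-\delta,a+\delta)\times V$ near the new wall. Choose a smooth self-map $\lambda$ of this interval that is the identity near its ends and is constantly $a$ near $a$. Put $\lambda_s=(1-s)\mathrm{id}+s\lambda$.

The map $\lambda_s\times\mathrm{id}_V$ is covered by a map of tangent bundles that acts by translation on the interval factor. In Top this map is
$$\big((x_j,w),(x'_j,w')\big)\longmapsto\big((\lambda_s(x_j),w),(\lambda_s(x_j)+x'_j-x_j,w')\big).$$
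Precompose the structure with it. Invariance in the old directions is preserved. At $s=1$ the structure is also invariant in direction $j$ near the new wall. ∎

*Proof of Proposition 3.1.* The constant grids of a given size form a convex open set $A$. Fix $\mathbf a\in A$. Choose diffeomorphisms of the coordinate axes, depending smoothly on $\mathbf a'\in A$, that carry $\mathbf a$ to $\mathbf a'$ and are translations near the cuts. For $\mathcal X$, take them supported in $(-1,1)$.

These diffeomorphisms identify each presheaf with variable cuts with the product of $A$ and the corresponding presheaf with fixed cuts. Lemma 2.2 now shows that the outer maps in (2) are equivalences.

For the middle map, forget one direction at a time. By the product decomposition, it suffices to fix a grid $\mathbf a$ in the directions less than $j$ and prove that
$$\|\mathcal X^{\mathbf a}_\bullet\|\longrightarrow|\mathcal X^{\mathbf a}|\tag{3}$$
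is an equivalence. Here the bullet records variable cuts in direction $j$.

A *cutting datum* for $W\in\mathcal X^{\mathbf a}(T)$ consists of smooth functions $-1<u<a<v<1$ on $T$ and an element $H\in\mathcal X^{\mathbf a}(T\times\mathbb R)$ such that:

* $H(0)=W$;
* $H$ is stationary along $x_j\notin(u,v)$;
* $H(1)$ is adapted to the additional wall $x_j=a$.

Let $\mathcal R_p(T)$ consist of a family $W$ and $p+1$ cutting data $(u_i,a_i,v_i,H_i)$, with $v_{i-1}<u_i$. Omitting data makes $\mathcal R_\bullet$ a semisimplicial presheaf.

On a stalk, each fibre of $\mathcal R_\bullet\to\mathcal X^{\mathbf a}$ is the nerve of a strict partial order. By Lemma 3.3, applied to an interval close to $1$, this order is nonempty and every finite subset has a strict upper bound. The fibre is therefore contractible. By (S), $\|\mathcal R_\bullet\|\to|\mathcal X^{\mathbf a}|$ is an equivalence.

Let $\mathcal R^c_p\subset\mathcal R_p$ be the subpresheaf on which all the $H_i$ are stationary. It is a deformation retract, as follows. At time $r$, replace $W$ on each slab $u_i\le x_j\le v_i$ by $H_i(r)$. Replace $H_i(s)$ by $H_i(r+(1-r)s)$ on its own slab, and by the new $W$ elsewhere. These replacements glue because the slabs are disjoint.

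Finally, the map $\mathcal R^c_p\to\mathcal X^{\mathbf a}_p$ forgets only the $u_i$ and $v_i$. It has a section, given by trisecting the gaps between the cuts and the endpoints. Linear interpolation shows that this section is a homotopy inverse.

Thus $\mathcal R_\bullet\leftarrow\mathcal R^c_\bullet\to\mathcal X^{\mathbf a}_\bullet$ are semisimplicial maps over $\mathcal X^{\mathbf a}$ and are levelwise equivalences. This proves (3). ∎

## 4. Scanning

**Proposition 4.1.** *For compact sets $C\subset K\subset M$, the shape of the fibre of $F[K]\to F[C]$ over any point is the corresponding homotopy fibre.*

*Proof.* We verify the hypothesis of Lemma 2.1. Let $b\in F[C](T)$, with $0\in T\subset\mathbb R^q$. We may assume $C\neq\emptyset$.

Fix a metric on $M$. For a strictly decreasing sequence $\delta_i\to0$, put
$$C_i=\{y\in K:\operatorname{dist}(y,C)\le\delta_i\}.$$
If $T$, $\varepsilon$ and $\delta_1$ are small, then $b$ has a representative near $T\times Z$, where $Z=[0,\varepsilon]e_1\times C_1$. This uses $k\ge1$. Write $b_0$ for the constant family given by its fibre at $0$.

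*Interpolation.* After shrinking $T$, there is a structured family $V$ along $Z$ that equals $b$ along $x_1=0$ and $b_0$ along $x_1=\varepsilon$.

To construct it, trivialize $b$ along $Z$ by a germ $g$. Then $g^*b$ is a constant manifold with varying structures $\ell_t$. Choose $\rho:\mathbb R\to[0,1]$ equal to $1$ near $0$ and to $0$ near $\varepsilon$. At a point with first coordinate $x_1$, replace $\ell_t$ by $\ell_{\rho(x_1)t}$. Now push forward by a germ $G$, with $G_0=\mathrm{id}$, that equals $g$ along $x_1=0$ and the identity along $x_1=\varepsilon$. Both $g$ and $G$ exist by Lemma 2.3.

*Shearing.* Choose a smooth $\alpha:[0,1]\to[0,\varepsilon]$ that vanishes near the endpoints and equals $\varepsilon$ on $[1/3,2/3]$. For a CAT function $f:M\to[0,1]$, consider the shear
$$(x,y)\longmapsto(x+\alpha(f(y))e_1,\ y).$$
Use it to pull back $V$ where $f<2/3$, and to pull back $b_0$ where $f>1/3$. The resulting germs agree on the overlap, so they define an element $\beta(f)\in F[C_1](T)$.

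This element equals $b$ where $f$ is locally $0$, and $b_0$ where $f$ is locally $1$. The construction also works for families of functions $f$.

*Transport.* Let $U\to T$ be smooth. Let $E_i$ be the presheaf of pairs consisting of a map to $U$ and an element of $F[K]$ that agrees along $C_i$ with the pullback of $b$. Define $E'_i$ in the same way, using $b_0$.

Choose $f_i:M\to[0,1]$ supported in $\{\operatorname{dist}(-,C)<\delta_i\}$ and equal to $1$ near $\{\operatorname{dist}(-,C)\le\delta_{i+1}\}$. Replacing a germ on $C_i$ by $\beta(f_i)$, respectively $\beta(1-f_i)$, defines maps
$$E_i\longrightarrow E'_{i+1},\qquad E'_i\longrightarrow E_{i+1}.$$
The composite $E_i\to E_{i+2}$ inserts $\beta(f_i-f_{i+1})$. Inserting $\beta(s(f_i-f_{i+1}))$ instead gives a homotopy from the inclusion to this composite. All these maps and homotopies are natural in $U$.

Consequently $|\operatorname{colim}E_i|$ is equivalent, naturally in $U$, to the telescope of
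$$|E_1|\to|E'_2|\to|E_3|\to|E'_4|\to\cdots.$$
Each $E'_i$ is the product of $U$ with a presheaf independent of $U$. So including a point into a Euclidean space $U$ induces an equivalence on the even terms, and hence on the telescope.

By compactness of $C$, the presheaf $\operatorname{colim}E_i$ has the same stalks as $F[K]\times_{F[C]}U$. By (S), $b$ is good over $T$. ∎

Let $\mathcal G=\mathcal G_N$ be the presheaf of germs of structured families at $0\in\mathbb R^N$. The group $\mathrm{CAT}(N)$ acts on it, fixing the empty germ.

**Corollary 4.2.** $\operatorname{colim}_K|F[K,\partial K]|\simeq\Gamma_c(M;|\mathcal G|)$.

*Proof.* The functor $K\mapsto|F[K]|$ has the following three properties.

* It sends $\emptyset$ to a point.
* It sends the square formed by $K\cap K'$, $K$, $K'$ and $K\cup K'$ to a homotopy pullback. Indeed, the square of presheaves is a strict pullback, so Proposition 4.1 identifies the homotopy fibres.
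* Its value on $K$ is the homotopy colimit of its values on compact neighbourhoods of $K$. This follows from (S).

These are the axioms for a $\mathcal K$-sheaf. For $Z\subset M$ put
$$\mathcal F(Z)=\operatorname{holim}_{L\subset Z\text{ compact}}|F[L]|.$$
By [Lu, Theorem 7.3.4.9], $\mathcal F$ is a homotopy sheaf on the open subsets of $M$.

Sheaves on $M$ are hypercomplete [Lu, 7.2.1.12 and 7.2.3.6], and the Euclidean neighbourhoods of a point form a cofiltered poset. Hence, for open $O$, the space $\mathcal F(O)$ is the homotopy limit of the $\mathcal F(U)$ over the Euclidean open sets $U\subset O$.

For such a $U$ and any $y\in U$, Lemma 2.2 gives equivalences
$$|\Psi(\mathbb R^k\times U)|\longrightarrow\mathcal F(U)\longrightarrow|F[\{y\}]|.$$
So the functor $U\mapsto|\Psi(\mathbb R^k\times U)|$ inverts all inclusions. It defines a fibration over $M$ with fibre $|\mathcal G|$, whose space of sections over $O$ is $\mathcal F(O)$.

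This functor factors through the simplicial category of Euclidean spaces and embeddings. The resulting map $M\to B\mathrm{CAT}(N-k)$ classifies $\tau M$ [AF, §2]. The fibration is therefore the one associated to $\epsilon^k\oplus\tau M$.

For compact $L\supset K$, the presheaf $F[K,\partial K]$ is the fibre over the empty germ of $F[L]\to F[L\setminus\operatorname{int}K]$. Applying Proposition 4.1 and taking the homotopy limit over $L$ gives
$$|F[K,\partial K]|\simeq\operatorname{hofib}\big(\mathcal F(M)\to\mathcal F(M\setminus\operatorname{int}K)\big).$$
The systems of sets $M\setminus\operatorname{int}K$ and $M\setminus K$ are mutually cofinal. The colimit over $K$ is therefore the space of compactly supported sections. ∎

For stabilization we need an explicit map in the Euclidean case. Let $D_j$ be the presheaf of germs along $\{0\}\times I^{N-j}\subset\mathbb R^N$ that are empty along $\{0\}\times\partial I^{N-j}$. Thus $D_N=\mathcal G$.

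**Corollary 4.3.** *The map*
$$|D_k|\longrightarrow\Omega^{N-k}|\mathcal G|,\qquad W\longmapsto\big(y\mapsto\text{the germ at }0\text{ of }W-(0,y)\big),$$
*where $y\in I^{N-k}$, is an equivalence.*

*Proof.* For $k\le j<N$, define $L_j$ like $D_j$, but require emptiness only along the faces other than $x_{j+1}=-1$. Restriction to that face gives a sequence $D_j\to L_j\to D_{j+1}$.

This is a homotopy fibre sequence. To see this, apply Proposition 4.1 to the inclusions among the cube, its boundary, and the union of the other faces.

Extend an element of $L_j$ by the empty family over $x_{j+1}\ge1$, and translate it by $-se_{j+1}$ for $0\le s\le2$. This contracts $L_j$. The resulting equivalence $|D_j|\to\Omega|D_{j+1}|$ is the stated translation map in one coordinate. Iterate. ∎

## 5. The space of germs is a Thom space

Let $\mathcal E$ be the presheaf of monoids of fibrewise embeddings $g:\mathbb R^N\to\mathbb R^N$ with $g^{-1}(\mathbb R^d)=\mathbb R^d$. Let $\mathcal E_0$ be the submonoid fixing the origin.

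The inclusion $\mathcal E_0\subset\mathcal E$ is an equivalence, by the deformation $g-s\,g(0)$. The map $\mathcal E_0\to\mathrm{CAT}(N,d)$ is an equivalence by Lemma 2.2. Thus the action of $\mathcal E_0$ on $\mathbb R^N\setminus\mathbb R^d$ defines a spherical fibration over $B\mathrm{CAT}(N,d)$. By definition, $\nu$ is its pullback to the Grassmannian. Its Thom space is the homotopy cofibre of its projection. For $n=0$ this is the base with a disjoint point added.

**Proposition 5.1.** *There is an equivalence $|\mathcal G|\simeq\mathrm{Th}_{d,n}(\xi)$ compatible with the action of $\mathrm{CAT}(N)$.*

*Proof.* Let $P$ be the presheaf of germs at $0$ of fibrewise embeddings $\psi:\mathbb R^N\to\mathbb R^N$. These need not fix $0$. Let $P'\subset P$ be defined by the condition $\psi_t(0)\notin\mathbb R^d$ for all $t$. Let $\mathcal S$ be the presheaf of structures on the constant family $\mathbb R^d$.

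Form the two-sided bar constructions
$$Y=B_\bullet(\mathcal S,\mathcal E,P),\qquad Y'=B_\bullet(\mathcal S,\mathcal E,P').$$
Thus $Y$ is the nerve of a category with objects $(\ell,\psi)$ and morphisms $g:(g^*\ell,\psi)\to(\ell,g\psi)$. The assignment $(\ell,\psi)\mapsto\psi^*(\mathbb R^d,\ell)$ induces a map
$$Y/Y'\longrightarrow\mathcal G.\tag{4}$$
It is equivariant for precomposition by $\mathrm{CAT}(N)$.

We check that (4) is a weak equivalence on every stalk. There the part of $Y$ over the empty germ is exactly $Y'$, because the condition $\psi_t(0)\notin\mathbb R^d$ is open in $t$. It remains to show that the category over a nonempty germ $W$ is contractible. We show that it is cofiltered.

For a chart $\psi$ of $W$, put $z=\psi_0(0)\in\mathbb R^d$. Let $b_\varepsilon\in\mathcal E$ be a radial embedding, independent of $t$, onto the open $\varepsilon$-ball about $z$.

* *The category is nonempty.* Choose a chart $\psi$. For small $\varepsilon$, the structure of $W$ transports under $b_\varepsilon^{-1}\psi$ to a structure on all of $\mathbb R^d$.
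* *Two objects $(\ell,\psi)$ and $(\ell',\psi')$ have a common source.* For small $\varepsilon$, the object $(b_\varepsilon^*\ell,b_\varepsilon^{-1}\psi)$ maps to them by $b_\varepsilon$ and by $\psi'\psi^{-1}b_\varepsilon$.
* *Parallel morphisms $g,g'$ are equalized.* If their source has chart $\psi$, then $g\psi=g'\psi$. So $g$ and $g'$ agree near $(0,z)$, and $gb_\varepsilon=g'b_\varepsilon$ for small $\varepsilon$.

By (S), $|\mathcal G|$ is the homotopy cofibre of $|Y'|\to|Y|$. We now identify this map.

Restriction to the origin maps $\mathcal S$ to the presheaf $\mathrm{Fr}(\xi)$ of frames of $\xi$. In Top, a frame is a germ of an embedding of $(\mathbb R^d,0)$ into a fibre, preserving zero.

This restriction is an equivalence. Its homotopy inverse extends a frame by translation, and the homotopy is
$$\ell_s(w,w')=\ell(sw,\ sw+w'-w).$$
In Diff one uses the same contraction of the base. The homotopy quotient of $\mathrm{Fr}(\xi)$ by $\mathrm{CAT}(d)$ is $B$, with its classifying map.

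Translation shows that $\mathrm{CAT}(N)\subset P$ is an equivalence. Therefore
$$|Y|\simeq B\big(\mathrm{Fr}(\xi),\mathrm{CAT}(N,d),\mathrm{CAT}(N)\big)\simeq\mathrm{Gr}_{d,n}(\xi).$$
Finally, $\psi\mapsto(\psi,\psi(0))$ is an $\mathcal E$-equivariant equivalence $P'\to P\times(\mathbb R^N\setminus\mathbb R^d)$. Since $|\mathcal E|$ is grouplike, it identifies $|Y'|\to|Y|$ with the projection of $\nu$. ∎

**Proof of Theorem 1.** The maps (2) commute with enlarging $K$. Combine Proposition 3.1, Corollary 4.2 and Proposition 5.1. ∎

## 6. Infinite codimension

**Proof of Theorem 2.** By (S), we may compute $B\mathcal C^k_{d,n}(\xi)$ using $K=I^{N-k}\subset\mathbb R^{N-k}$.

The spaces $|\mathcal G_N|$ form a spectrum $\mathbf G(\xi)$, with structure maps $(W,y)\mapsto W\times\{-y\}$ for $y\in I$. The maps in (2) and in Corollary 4.3 commute with stabilization. Hence
$$B\mathcal C^k_{d,\infty}(\xi)\simeq\Omega^{\infty-k}\mathbf G(\xi).\tag{5}$$

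*The spectrum $\mathbf G(\xi)$ is a Thom spectrum.* Its structure map lifts along (4) to a map
$$(Y_N,Y'_N)\times(I,\partial I)\longrightarrow(Y_{N+1},Y'_{N+1}),$$
given by $g\mapsto g\times\mathrm{id}$ and $(\psi,y)\mapsto\psi\times(x\mapsto x+y)$. On homotopy fibres over the Grassmannians, this is the equivalence of pairs
$$(\mathbb R^N,\mathbb R^N\setminus\mathbb R^d)\times(I,\partial I)\longrightarrow(\mathbb R^{N+1},\mathbb R^{N+1}\setminus\mathbb R^d).$$
So $\mathbf G(\xi)$ is the Thom spectrum of the stable spherical fibration $\nu_\infty=\{\nu-\epsilon^N\}$ over $\operatorname{hocolim}_n\mathrm{Gr}_{d,n}(\xi)$.

*Its base is $B$.* The restriction $\mathrm{CAT}(N,d)\to\mathrm{CAT}(d)$ is split surjective. The homotopy fibre of $\mathrm{Gr}_{d,n}(\xi)\to B$ is therefore the quotient $V_N$ of $\mathrm{CAT}(N)$ by the kernel. This is the presheaf of germs $e:(\mathbb R^d,0)\to(\mathbb R^N,0)$ that extend to some $\phi\in\mathrm{CAT}(N)$.

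The stabilization $V_N\to V_{N+d}$ is nullhomotopic. Use first $w\mapsto(e(w),sw)$, and then $w\mapsto((1-s)e(w),w)$. The first homotopy extends to the ambient germs $(x,v)\mapsto(\phi(x),v+s\,\mathrm{pr}_{\mathbb R^d}x)$. The second consists of graphs, so it extends by a coordinate permutation followed by a shear. Thus $\operatorname{hocolim}_N|V_N|$ is contractible, and the base is $B$.

*The fibration $\nu_\infty$ is $-\xi$.* Let $L$ be the homotopy link: the space of paths $\gamma:[0,1]\to\mathbb R^N$ with $\gamma(0)\in\mathbb R^d\setminus0$ and $\gamma(s)\notin\mathbb R^d$ for $s>0$. Straightening longer and longer initial segments shows that the endpoint map
$$L\longrightarrow(\mathbb R^d\setminus0)\times(\mathbb R^N\setminus\mathbb R^d)$$
is a homotopy equivalence.

Let $J$ be the double mapping cylinder of the two endpoint maps. There are $\mathcal E_0$-equivariant maps
$$(\mathbb R^d\setminus0)*(\mathbb R^N\setminus\mathbb R^d)\longleftarrow J\longrightarrow\mathbb R^N\setminus0,$$
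where the second is evaluation of paths. Both are equivalences, as one sees by restricting to the straight segments from $S^{d-1}$ to $S^{n-1}$.

The spherical fibration associated to $\mathbb R^N\setminus0$ comes from $B\mathrm{CAT}(N)$, so it is trivial over the Grassmannian. Hence $\xi\oplus\nu$ is fibre homotopy trivial over each $\mathrm{Gr}_{d,n}(\xi)$.

It follows that the map $B\to BG$ classifying $\xi+\nu_\infty$ is null on every finite subcomplex. Here $BG$ classifies stable spherical fibrations. Its homotopy groups are finite, so it receives no nontrivial phantom maps [Su, §3]. Thus $\nu_\infty\simeq-\xi$, and $\mathbf G(\xi)\simeq MT\xi$.

*Infinite loop structures.* Encode disjoint union by a $\Gamma$-space, as in [Ng]. To a finite pointed set $S_+$, assign manifolds with a locally constant labelling by $S$. Pointed maps relabel components and delete those sent to the basepoint. Every map in (5) commutes with these operations.

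By the computation above, the labelled spectrum is $\bigvee_S MT\xi$, and its Segal map is the equivalence from the finite wedge to the product. So (5) is an equivalence of special $\Gamma$-spaces, and its right side carries the usual infinite loop structure. ∎

## 7. Codimension one

**Proof of Theorem 3.** A germ in $\mathrm{Top}(d+1,d)$ restricts to the hyperplane and permutes its two sides. This gives a split surjection
$$\mathrm{Top}(d+1,d)\longrightarrow\mathrm{Top}(d)\times O(1).$$

Its kernel is contractible by an Alexander trick. For $g$ in the kernel and $s\in[0,1]$, let $g_s$ be the identity on $|x_{d+1}|\le s$. On $\pm x_{d+1}\ge s$, let $g_s$ be the conjugate of $g$ by translation through $\pm se_{d+1}$. This is a continuous family of germs with $g_0=g$, and $g_1$ is the identity germ.

Put $X_d=\mathrm{Top}(d+1)/\mathrm{Top}(d)$. It follows that $\mathrm{Gr}_{d,1}\simeq X_d/O(1)$ and that $\nu$ is the double cover $X_d\to X_d/O(1)$.

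The mapping cone of this cover is the quotient of the unreduced suspension $\Sigma X_d$ by a free involution. This involution acts by the deck transformation on $X_d$ and reverses the suspension coordinate. Since $d+1\ge2$, Theorem 1 gives
$$\Omega^kB\mathcal C^k_{d,1}\simeq\Omega^{d+1}\mathrm{Th}_{d,1}\simeq\Omega^{d+1}\Sigma X_d.$$

By Kister's theorem [Ki], the germ groups here are equivalent to the homeomorphism groups of Euclidean spaces. We now use the following known result of Waldhausen, combined with concordance stability ([Wa], [WJR], [Ig]; see [WW, §1]). There are $(d+c_d)$-connected maps
$$X_d\longrightarrow\Omega^\infty\Sigma^d\mathbf A(*),\qquad c_d\to\infty,$$
where $\mathbf A(*)$ is the connective spectrum of $A(*)$.

The evaluation map $\Sigma\Omega^\infty\Sigma^d\mathbf A(*)\to\Omega^\infty\Sigma^{d+1}\mathbf A(*)$ is $(2d+1)$-connected. Suspend the first map, compose with evaluation, and loop $d+1$ times. The result is a $\min(c_d,d)$-connected map $\Omega^{d+1}\Sigma X_d\to A(*)$. ∎
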